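\documentclass[pagesize]{scrartcl}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}[proposition]{Definition}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\Ren}{\mathcal R}

\begin{document}
\title{There Is No General Method for Finding the Optimal Stopping Set of a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that optimal stopping of a random walk on the real line is algorithmically unsolvable, already for finitely many steps in $\Q(\sqrt2)$ with rational probabilities. For the fixed reward $1+1_{[0,1)}$ and discount factor $3/4$, no algorithm decides whether it is optimal to stop at a given point, or whether a given rule with finitely many thresholds is optimal. Moreover, arbitrarily close to the classical reward $y^+$ there is a continuous, increasing, finitely described reward whose stopping set, for a suitable walk, is not computable. The known solution methods for one-sided problems therefore have no effective extension to general rewards. The main idea is that an irrational rotation can be built into the Bellman equation, and that renormalizing this rotation carries out an arbitrary computation.
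\end{abstract}

\section{The Basic Setup}\label{sec:setup}
Let $X,X_1,X_2,\dots$ be i.i.d.\ real random variables and $Y_n=y+X_1+\dots+X_n$. For $0<\rho\le1$ and $g:\R\to[0,\infty)$, the value function and the stopping set are
\[V(y)=\sup_\tau E_y\rho^\tau g(Y_\tau)1_{\{\tau<\infty\}},\qquad S^*=\{y:V(y)=g(y)\}.\]
All problems below satisfy, for every $y$,
\begin{equation}\tag{Opt}\label{eq:Opt}
E_y\sup_n\rho^ng(Y_n)<\infty,\qquad \rho^ng(Y_n)\to0\quad\text{a.s.}
\end{equation}
The first entrance time into $S^*$ is then optimal, see \cite{S}, and solving the problem means finding $S^*$. We shall use the standard verification argument: if $W$ solves
\begin{equation}\label{eq:bellman}
W(y)=\max\{g(y),\,\rho EW(y+X)\}
\end{equation}
and \eqref{eq:Opt} holds with $W$ in place of $g$, then $W=V$. Indeed, $\rho^nW(Y_n)$ is a dominated supermartingale with limit $0$, and a martingale up to the first entrance into $\{W=g\}$.

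For one-dimensional diffusions there is a method that works for general rewards, see \cite{DK}. For random walks and L\'evy processes the theory has grown from examples. \cite{DLT} treated $g(y)=y^+$, \cite{Mo} the put and the call, and \cite{NS} the powers of $y^+$. General approaches to one-sided problems, where $S^*$ is a half-line, are given in \cite{CST} and \cite{CI}. The latter paper finds the optimal threshold from the ladder variables and shows that increasing log-concave rewards are one-sided; see also \cite{LY}. Beyond this case there are verification theorems, such as that of \cite{MO}, and convergent approximation schemes. The recent paper of \cite{EK}, which gives such a scheme, describes problems with two-sided jumps and more complicated stopping sets as generally unsolved.

We ask whether there is any method that determines $S^*$ exactly for a general random walk and a general reward.

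\section{A Negative Answer}\label{sec:results}
The question is only meaningful for data that can be handled exactly. We use the field $\F=\Q(\sqrt2)$, in which arithmetic and comparisons are finite computations. A step law is called \emph{exact} if it has finitely many atoms, all in $\F$ and with rational probabilities.

Our first main result, Theorem \ref{thm:increasing}, concerns the reward $y^+$ with $\rho=1$ and negative drift. We add to it a continuous, piecewise quadratic, eventually periodic function of arbitrarily small size and slope. For a suitable perturbation and a suitable exact step law, no algorithm decides which points of $\F$ lie in $S^*$. So there is a single problem with an increasing reward whose stopping set has no effective description.

The second main result, Theorem \ref{thm:target}, needs no specially designed reward. We fix
\[g=1+1_{[0,1)},\qquad\rho=3/4,\]
so that stopping pays $2$ inside a target interval and $1$ outside. Given an exact step law, it is undecidable whether a given rational point lies in $S^*$. It is also undecidable whether the exit time from a given finite union of intervals is optimal. Thus even the second half of ``guess and verify'' cannot be carried out in general. With rational steps the same problem is a finite linear program. Both theorems concern exact solutions and do not obstruct numerical approximation, see Remark \ref{rem:ties}.

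The difficulty is that the walk is spatially homogeneous and has only one coordinate and one decision. In Theorem \ref{thm:target}, moreover, the continuation set is bounded. In Section \ref{sec:network} we show that the Bellman equation can nevertheless contain a finite system of equations coupled by translations. These translations generate an irrational rotation, which we study in Section \ref{sec:rotation}. In Section \ref{sec:increasing}, sums along its orbits run through all candidate solutions of a Diophantine equation. In Section \ref{sec:target}, matrix products along its orbits carry out the successive steps of a computation on successively smaller scales. Related work is discussed in Section \ref{sec:other} and continuous time in Section \ref{sec:cont}.

\section{The network reduction}\label{sec:network}
\begin{defn}
A \emph{network} consists of nodes $1,\dots,n$ and finitely many edges. An edge $e$ leads from a node $i_e$ to a node $j_e$. It carries shifts $\nu_e\in\{-1,0,1\}$ and $a_e\in\F\cap[-1,1]$, and a rational weight $p_e>0$. For functions $u_1,\dots,u_n$ on $\Z\times\R$ we put
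\[(\K u)_i(t,x)=\sum_{e:\,i_e=i}p_e\,u_{j_e}(t+\nu_e,x+a_e),\qquad\kappa=\sum_ep_e.\]
\end{defn}

Two normalizations will be used. First, we may assume $i_e\ne j_e$ for all $e$: take two copies of each node and let every edge switch between the copies. This doubles $\kappa$ and merely duplicates the solutions of the equations below. Second, linear equations with coefficients of both signs can be written with positive weights: carry each unknown $v$ together with $-v$, and read $-pv$ as $p(-v)$.

We place the network on the line. Let $\ell=100\cdot3^{n+1}$ and
\[y_i(t,x)=t\ell+100\cdot3^i+x,\qquad s_e=\nu_e\ell+100(3^{j_e}-3^{i_e})+a_e,\qquad Q=\sum_ep_e\delta_{s_e}.\]
The intervals $y_i(t,[-3,3])$ are called \emph{cells}. If all $u_i$ vanish for $|x|>3$, let $\hat u$ be the function on $\R$ that equals $u_i(t,x)$ at $y_i(t,x)$ for $|x|\le3$ and vanishes off the cells. For a measure $Q$ we write $Qv(y)=\int v(y+s)\,Q(ds)$.

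\begin{lemma}\label{lem:place}
$Q\hat u(y_i(t,x))=(\K u)_i(t,x)$ for $|x|\le3$.
\end{lemma}
\begin{proof}
Suppose $y_i(t,x)+s_e$ lies in the cell with indices $j,t'$. Rounding to the nearest multiple of $100$ gives
\[(t+\nu_e-t')3^{n+1}+3^i+3^{j_e}-3^{i_e}-3^j=0.\]
Hence $t'=t+\nu_e$ and $3^i+3^{j_e}=3^{i_e}+3^j$. Ternary expansions are unique and $i_e\neq j_e$, so $i_e=i$ and $j_e=j$. Thus only edges leaving $i$ contribute, and each contributes its term in $\K u$.
\end{proof}

Every step that leaves the cells will end in the stopping set. We use this for two types of equations.

\subsection{Networks for a single target}
Here all $\nu_e$ are zero. Only $t=0$ is used, and we drop it from the notation. Each node has an interval $I_i=[l_i,r_i)\subseteq[0,1)$ with endpoints in $\F$ and is either \emph{linear} or \emph{rectifying}. The equations are
\begin{equation}\label{eq:net1}
w_i=\begin{cases}1_{I_i}\,(d_i+(\K w)_i),&i\text{ linear},\\ 1_{I_i}\,((\K w)_i)^+,&i\text{ rectifying},\end{cases}
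\end{equation}
with rational constants $|d_i|\le1/2$. We put $d_i=0$ for rectifying nodes. For $\kappa\le1/10$ there is a unique bounded solution by contraction, and $|w_i|<1$.

\begin{proposition}\label{prop:real1}
Let $g=1+1_{[0,1)}$ and $\rho=3/4$. Assume that $\kappa$ is below a positive bound, which can be computed from the network without knowing the $p_e$ and $d_i$. Then one can compute an exact step law and increasing affine maps $y_i$ with rational coefficients and disjoint images $y_i([0,1))$ such that
\[\R\setminus S^*=\{y_i(x):\ x\in I_i,\text{ and $i$ is linear or }w_i(x)>0\}.\]
\end{proposition}
\begin{proof}
Let $\lambda_i=1_{I_i}$ for linear nodes and $\lambda_i=0$ otherwise. Put
\[u=\lambda+w,\qquad f_i=1_{I_i}\,(1+\lambda_i+d_i-(\K\lambda)_i).\]
Then $0\le u\le2$ and $0\le f\le3$. By \eqref{eq:net1}, Lemma \ref{lem:place} and $Q\hat u\le2\kappa<1$,
\begin{equation}\label{eq:hat}
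\hat u=(\hat f-1+Q\hat u)^+\quad\text{on }\R.
\end{equation}
After an increasing rational affine change of variable, $\hat u$ and $\hat f$ vanish off $Z=[-3,-11/4]$ and the steps of $Q$ have size at most $1/4$.

Write $\hat f=\sum_{k=1}^r\gamma_k1_{[c_k,c_k')}$ with disjoint intervals in $Z$. The partition can be chosen independently of the $p_e$ and $d_i$, and we require $\kappa\le1/(10+20r)$. Set
\[\eta=\frac{1-\kappa}{1+3\sum\gamma_k},\qquad m=\eta\sum_k\gamma_k,\qquad Q'=Q+\eta\sum_k\gamma_k(\delta_{-c_k}+\delta_{1-c_k'}).\]
Then $\kappa\le\eta/2$, the added steps lie in $[11/4,4]$, and $Q'$ has mass
\[\rho'=\kappa+2m=1-\eta-m<3/4.\]
Note the identity
\[1_{[0,1)}(y-c_k)+1_{[0,1)}(y+1-c_k')=1_{[c_k,c_k')}(y)+1_{[c_k'-1,\,c_k+1)}(y),\]
whose last term equals $1$ on $Z$. We claim that $W=g+\eta\hat u$ solves $W=\max\{g,Q'W\}$.

For $y\in Z$, the steps of $Q$ miss the target and the added steps miss $Z$. So
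\[Q'W=\rho'+m+\eta\hat f+\eta Q\hat u=1+\eta(\hat f-1+Q\hat u),\]
and the claim follows from \eqref{eq:hat}. Off $Z$ we have $W=g\ge1$, and it suffices to show $Q'W\le1$. If $y>-5$, the added steps miss $Z$, so
\[Q'W\le\rho'+m+\kappa+2\kappa\eta=1-\eta+\kappa+2\kappa\eta\le1.\]
If $y\le-5$, no step reaches the target and the steps of $Q$ miss $Z$. So $Q'W\le\rho'+4m\eta\le1$, because $4m\eta\le(m+\eta)^2\le m+\eta$.

Finally choose $q\in(0,1)$ with $q+(1-q)\rho'=3/4$ and take the step law $\frac43(q\delta_0+(1-q)Q')$. Since $\rho EW(\cdot+X)-W=(1-q)(Q'W-W)$, the function $W$ solves \eqref{eq:bellman}. Hence $V-g=\eta\hat u$.
\end{proof}

\subsection{Networks for increasing rewards}
A continuous reward cannot produce the indicators in \eqref{eq:net1}. Instead we give each node a piecewise linear \emph{bias} $b_i:\R\to[-1,1/10]$ and a piecewise quadratic \emph{source} $\sigma_i:\R\to[-1/100,1/100]$. Both are $1$-Lipschitz and have finitely many pieces with data in $\F$. For $|x|\ge2$ we require $b_i(x)=-1$ and $\sigma_i(x)=0$. The equations are $w_i(t,x)=0$ for $t<0$, and for $t\ge0$
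\begin{equation}\label{eq:net2}
w_i=(b_i+z_i)^+-b_i^+,\qquad z_i=\sigma_i1_{\{t=0\}}+(\K w)_i.
\end{equation}
For $\kappa\le1/2$ there is a unique bounded solution, and $|w_i|\le|z_i|\le1/50$. The bias acts as an indicator on small inputs:
\begin{equation}\label{eq:sharp}
|z_i|<|b_i|\quad\text{implies}\quad w_i=z_i1_{\{b_i>0\}}.
\end{equation}

\begin{proposition}\label{prop:real2}
Let $\kappa\le1/(100\ell)$ and $0<\varepsilon<1$. There are an exact step law with $EX<0$, an integer $B$ and a function $r$ with the following properties.
\begin{enumerate}[(i)]
\item $r$ vanishes on $(-\infty,0]$, is bounded by $\varepsilon$ and is $\varepsilon$-Lipschitz. It is piecewise quadratic, with data in $\F$ and finitely many pieces on bounded sets, and it is periodic from some point on.
\item For $\rho=1$ and $g(y)=y^++r(y)$, condition \eqref{eq:Opt} holds. For $t\ge0$ and $|x|\le3$,
\[B+y_i(t,x)\in S^*\quad\text{iff}\quad b_i(x)^++w_i(t,x)=0.\]
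\end{enumerate}
\end{proposition}
\begin{proof}
Put $\lambda_i=b_i^+1_{\{t\ge0\}}$ and
\[u=\lambda+w,\qquad f_i=(1+b_i+\sigma_i1_{\{t=0\}}-(\K\lambda)_i)1_{\{t\ge0\}}.\]
Both vanish for $|x|\ge3$, and $0\le u\le0.12$, $-0.02\le f\le1.11$. The function $f$ is $3$-Lipschitz in $x$ and does not depend on $t$ for $t\ge1$. As before, \eqref{eq:net2} and Lemma \ref{lem:place} give \eqref{eq:hat}.

Take the step law $P=Q+p_+\delta_{20}+p_-\delta_{-20}$ with rational $p_\pm$ and $p_++p_-=1-\kappa$. As $|s_e|\le2\ell$, we can arrange that $p_\pm\le0.51$ and that $\eta=-EX$ is positive and as small as we like. Define
\[c(y)=\frac{\hat f(y-20)+\hat f(y+20)}{1-\kappa}\in[-0.03,\,1.2].\]
We claim that
\begin{equation}\label{eq:ripple}
\hat u=(-1+Pc-c+P\hat u)^+\quad\text{on }\R.
\end{equation}
If $y$ is within distance $3$ of $100\Z$, then $c(y)=Qc(y)=0$, $c(y\pm20)=\hat f(y)/(1-\kappa)$ and $\hat u(y\pm20)=0$. So \eqref{eq:ripple} reduces to \eqref{eq:hat}. For all other $y$ we have $\hat u(y)=0$, and at most one of $c(y\pm20)$ is nonzero. The bracket is then at most $-1+0.52\cdot1.2+0.03+0.12<0$.

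Let $\overline S=\sup_{n\geq 0}(X_1+\dots+X_n)$. It is integrable, since the steps are bounded and $EX<0$. By \cite{DLT}, the value function for the reward $y^+$ is $V_0(y)=E(y+\overline S-E\overline S)^+$. In particular $V_0(y)=y$ for $y\ge E\overline S$. Let $\bar s$ bound the steps, and translate $c$ and $\hat u$ to the right by an integer $B$ so large that they vanish on $(-\infty,E\overline S+2\bar s]$. Put
\[r=\eta c,\qquad W=V_0+\eta(c+\hat u).\]
For small $\eta$, (i) holds. For $y\le E\overline S+\bar s$, equation \eqref{eq:bellman} is the Bellman equation of $V_0$. For larger $y$ it is \eqref{eq:ripple}. Both $g$ and $W$ are bounded by $y^+$ plus a constant and vanish at $-\infty$, so they satisfy \eqref{eq:Opt}. Hence $W=V$, which gives (ii).
\end{proof}

\section{Renormalizing a rotation}\label{sec:rotation}
Let $\alpha$ be a positive power of $3-2\sqrt2$. Then $N=\alpha+1/\alpha$ is an integer, which we may take as large as needed, and $(1-\alpha)^2=(N-2)\alpha$. Let $Tx=x+\alpha\bmod1$ on $[0,1)$. For a function $A$ from $[0,1)$ to a group, put
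\[A^{(n)}(x)=A(x)A(Tx)\cdots A(T^{n-1}x),\qquad \Ren A(x)=\prod_{l\ge0:\ \alpha(x+l)<1}A(\alpha(x+l)),\]
with the factors ordered by increasing $l$.

A periodic sequence of \emph{digits} $p_k\in\{1,\dots,N-2\}$, $k\geq0$, defines the points $a_k=\sum_{l\ge0}p_{k+l}\alpha^{l+1}\in\F$. They satisfy
\[a_k=\alpha(p_k+a_{k+1}),\qquad\alpha p_k<a_k<\alpha(p_k+1),\qquad a_k\le1-\alpha.\]
The constant digit $N-2$ gives $a_k=1-\alpha$, the discontinuity of $T$. The next lemma is the classical self-similarity of a quadratic rotation.

\begin{lemma}\label{lem:ren}
\begin{enumerate}[(i)]
\item For $x\in[0,1)$, the orbit of $\alpha^kx$ first returns to $[0,\alpha^k)$ at the point $\alpha^kTx$. The product of $A$ over the points before this return is $\Ren^kA(x)$. The return time is the same for all $x<1-\alpha$.
\item Let $a=\alpha(p+a')$ and $b=\alpha(q+b')$ with digits $p\le q$ and $0<a'<b'<1$. For $x\in[0,1)$,
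\[\alpha(x+l)\in[a,b)\quad\text{iff}\quad p+1_{\{x<a'\}}\le l<q+1_{\{x<b'\}}.\]
The number of such $l$ is $q-p+1_{[a',b')}(x)$.
\item Let $(a_k)$ have digits $(p_k)$, and let $t_k$ be the least $t\ge0$ with $T^{-t}a_0\in[0,\alpha^k)$. Then $T^{-t_k}a_0=\alpha^ka_k$. The visits of $T^{-t}a_0$ to $[0,\alpha^k)$ for $t_k\le t\le t_{k+1}$ are the points $\alpha^{k+1}(a_{k+1}+l)$, $l=p_k,\dots,0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is immediate. The orbit of $\alpha x$ runs through the points $\alpha(x+l)$ up to $l=N-1$ if $x<1-\alpha$, and up to $l=N-2$ otherwise. Only the last of these points lies in $[1-\alpha,1)$. As $N\alpha=1+\alpha^2$, the next point is $\alpha Tx$. This proves (i) for $k=1$. It also shows that $\Ren$ preserves the functions that are constant on $[0,1-\alpha)$ and on $[1-\alpha,1)$. Now (i) follows by induction, the return time being $\Ren^k1$ in the group $\Z$.

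For (iii), use induction on $k$. By (i), the listed points, read in reverse order, are consecutive visits of an orbit to $[0,\alpha^k)$ ending at $\alpha^ka_k$. Only the point with $l=0$ lies in $[0,\alpha^{k+1})$.
\end{proof}

We first apply this in the additive group $\Z^d$.

\begin{proposition}\label{prop:onto}
Let $N\ge5d+4$. There is a step function $\varphi:[0,1)\to\Z^d$ with $\Ren\varphi=\varphi$ that vanishes on $[0,2\alpha)$ and has its jumps in $\frac1{N-2}\Z[\alpha]\setminus\Z[\alpha]$, such that every $v\in\N_0^d$ equals $\varphi^{(n)}(0)$ for infinitely many $n$.
\end{proposition}
\begin{proof}
The constant digit $p$ gives the point $e(p)=p(1-\alpha)/(N-2)$, which is not in $\Z[\alpha]$ for $p<N-2$. Let
\[\varphi_i=1_{[e(5i-3),\,e(5i-2))}-1_{[e(5i),\,e(5i+1))},\qquad i=1,\dots,d.\]
The $2d$ intervals are disjoint, and $\Ren\varphi=\varphi$ by Lemma \ref{lem:ren}(ii).

Call $n\ge1$ \emph{good} for $v$ if $\varphi^{(n)}(0)=v$ and $x=T^n0$ lies in none of the intervals. Then $n=1$ is good for $0$. Let $n$ be good for $v$. By Lemma \ref{lem:ren}(i), the orbit of $0$ reaches $\alpha x$ at a time $n'>n$ with $\varphi^{(n')}(0)=v$. So $n'$ is also good for $v$.

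Now follow the orbit for $5i-1$ further steps and use Lemma \ref{lem:ren}(ii). It visits each of the first $2i-1$ intervals exactly once, visits no other interval, and ends at a point outside all of them. Hence $n'+5i-1$ is good for $v$ plus the $i$th unit vector. Induction completes the proof.
\end{proof}

\section{The case of increasing rewards}\label{sec:increasing}
A set of integers is \emph{recursively enumerable} if an algorithm can list its elements. Some such sets, for example the halting set, are not computable.

We use the theorem of Davis, Putnam, Robinson and Matiyasevich with a fixed number of unknowns, see \cite{Jones}. For every recursively enumerable set $D'$ of positive integers there is an integer polynomial $U$ in ten variables such that $v_1\geq1$ lies in $D'$ iff $U(v_1,\cdot)$ has a zero in $\N_0^9$. We replace each of the nine unknowns by a sum of four squares. Then $U$ has $d=37$ variables, and for $v_1\ge1$
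\begin{equation}\label{eq:mrdp}
v_1\in D'\iff U(v_1,\cdot)\text{ has a zero in }\Z^{d-1}\iff U(v_1,\cdot)\text{ has a zero in }\N_0^{d-1}.
\end{equation}
Fix $\alpha$ and $\varphi$ as in Proposition \ref{prop:onto} for this $d$.

\begin{thm}\label{thm:increasing}
Let $D\subseteq\{2,3,\dots\}$ be recursively enumerable, $0<\varepsilon<1$ and $\rho=1$. There are an exact step law with $EX<0$, a point $y_*\in\F$, and a continuous increasing reward $g(y)=y^++r(y)$ with $r$ as in Proposition \ref{prop:real2}(i), such that for all $j\ge2$
\[y_*+\alpha^j\in S^*\quad\text{iff}\quad j\notin D.\]
In particular, if $D$ is not computable, then neither is $S^*\cap\F$.
\end{thm}
\begin{proof}
Apply \eqref{eq:mrdp} to the set of integers $D'=\{\alpha^k+\alpha^{-k}:k\in D\}$, and put
\[\Pi_s(v)=1-2U(v)^2-4(sv_1-1)^2.\]
For $v\in\Z^d$ we have $\Pi_s(v)>0$ iff $U(v)=0$ and $|sv_1-1|<1/2$. Also $|\alpha^j(\alpha^k+\alpha^{-k})-1|<1/2$ holds exactly for $k=j$. So $\Pi_{\alpha^j}$ is positive somewhere on $\N_0^d$ if $j\in D$, and nowhere on $\Z^d$ if $j\notin D$.

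\emph{The orbits.} For $j\ge2$ let
\[x_t=T^{t+1}(\alpha^j),\qquad v^t=\varphi(x_1)+\dots+\varphi(x_t),\qquad t\geq0.\]
By Lemma \ref{lem:ren}(i), $\alpha^j$ is the point of first return of $0$ to $[0,\alpha^{j-1})$, and the sum of $\varphi$ before this return is $\varphi(0)=0$. Moreover $\varphi(\alpha^j)=\varphi(x_0)=0$. By Proposition \ref{prop:onto}, $(v^t)$ takes every value in $\N_0^d$. Therefore
\begin{equation}\label{eq:crit}
j\in D\quad\text{iff}\quad\Pi_{\alpha^j}(v^t)>0\text{ for some }t.
\end{equation}

Let $I_1,\dots,I_h$ be the intervals of constancy of $\varphi$, and let $\mathcal E$ be the set of integer translates of their endpoints. We claim that
\begin{equation}\label{eq:sep}
\operatorname{dist}(x_t,\mathcal E)\ge c/(t+1)
\end{equation}
with $c>0$ independent of $j$ and $t$. Let $\omega$ be $(t+1)\alpha$ or $(t+1)\alpha+\alpha^j$, and let $e\in\mathcal E$ with $|\omega-e|\le1$. Modulo $1$, $\omega$ is a positive multiple of $\alpha$, so $(N-2)(\omega-e)$ is a nonzero element of $\Z[\alpha]$. Its product with its conjugate is a nonzero integer, and conjugation sends $\alpha$ to $1/\alpha$. So for some constant $c_1>0$,
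\[\operatorname{dist}((t+1)\alpha,\mathcal E)\ge\frac{c_1}{t+1},\qquad\operatorname{dist}(x_t,\mathcal E)\ge\frac{c_1}{t+1+\alpha^{-j}}.\]
The first bound gives \eqref{eq:sep} if $\alpha^j\le c_1/(2t+2)$, and the second gives it otherwise.

\emph{The network.} Represent a polynomial $\pi(v)$ of degree at most $\max\{2\deg U,2\}$ by the vector $[\pi]$ of its coefficients and their negatives. For $x\in I_l$, the map $\pi\mapsto\pi(\cdot+\varphi(x))$ is then given by a nonnegative integer matrix $C_l$. Let $\theta,\zeta>0$ be rational. We use the following nodes in \eqref{eq:net2}.
\begin{itemize}
\item There is a node $(l,k)$ for each interval $I_l=[a,b)$ and each coordinate $k$. Its bias is $\min\{x-a,b-x\}$, truncated to $[-1,1/10]$. Its source is $\zeta[\Pi_{x-\alpha}]_k$ on $[0,1]$, interpolated linearly to $0$ at $\pm2$. Whenever $C_l(k,k')>0$, it has two edges to each node $(l',k')$, with weight $\theta C_l(k,k')$, $\nu_e=-1$ and $a_e\in\{-\alpha,1-\alpha\}$.
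\item A \emph{test node} has edges with zero shifts to the nodes $(l,k_0)$, where $k_0$ is the coordinate of the constant coefficient.
\item A \emph{collecting node} has an edge with zero shifts to the test node, and two edges to itself with $\nu_e=1$ and $a_e\in\{\alpha,\alpha-1\}$.
\end{itemize}
The last two nodes have bias $-\min\{1,\operatorname{dist}(x,[0,1])\}$, source $0$ and edge weights $\theta$. Choose $\theta$ so small that Proposition \ref{prop:real2} applies.

\emph{The solution along the orbits.} Since $|w|\le|z|$, the inputs satisfy $|z_{l,k}(t,x)|\le\kappa^t\max_i\sup|\sigma_i|$. Choose $\zeta$ so small that the sources are admissible and this bound is less than $\min\{1/10,c/(t+1)\}$ for all $t$. By \eqref{eq:sep}, the rule \eqref{eq:sharp} then applies to the nodes $(l,k)$ on the set
\[\mathcal O=\{(t,x):t\ge0,\ x\in x_t+\Z\}.\]
For $t\ge1$, exactly one of $x_t-\alpha$ and $x_t+1-\alpha$ lies in $[0,1)$, namely $x_{t-1}$. Induction on $t$ gives, on $\mathcal O$,
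\[w_{l,k}(t,x)=\zeta\theta^t\,1_{I_l}(x)\,[\Pi_{\alpha^j}(\cdot+v^t)]_k.\]
So the test node has the value $\zeta\theta^{t+1}\Pi_{\alpha^j}(v^t)^+$ at $(t,x_t)$ and vanishes on the rest of $\mathcal O$.

The test and collecting nodes are nonnegative everywhere, and their bias is $0$ on $[0,1]$. If the test node is positive at some $(t,x_t)$, then the collecting node is positive at $(t,x_t),\dots,(0,x_0)$ in turn. Otherwise the supremum of the collecting node over $\mathcal O$ is at most $2\theta$ times itself, hence $0$. By \eqref{eq:crit}, the collecting node vanishes at $(0,x_0)=(0,\alpha+\alpha^j)$ iff $j\notin D$. The network does not depend on $j$, and Proposition \ref{prop:real2} finishes the proof.
\end{proof}

\section{The case of a single target}\label{sec:target}
In Section \ref{sec:increasing}, the unbounded coordinate $t$ served as time. For the reward $1+1_{[0,1)}$ there is no such coordinate, and we use the number of renormalizations instead.

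Let $G$ be the group of block diagonal matrices $L=L'\oplus L''$ with $L',L''\in GL_3(\Z)$. With the Frobenius norm, put
\[\psi(L)=\|L'\|^2-2\|L''\|^2.\]
Consider a tuple $(A_1,\dots,A_m)$ of involutions in $G$. For $i\ne j$, the \emph{move} $(i,j)$ replaces $A_i$ by $A_jA_iA_j$. A \emph{round} is a fixed finite list of moves. Let $A_1^{[n]}$ be the first entry after $n$ rounds, and
\[L_n=A_1^{[n]}A_1^{[n-1]}\cdots A_1^{[0]},\qquad L_{-1}=1.\]
By \cite{Minsky}, it is undecidable whether a two-counter machine started with empty counters halts. The following algebraic form of this fact is proved in the Appendix.

\begin{proposition}\label{prop:inv}
From a two-counter machine one can compute a tuple of involutions in $G$ and a round such that:
\begin{enumerate}[(i)]
\item if the machine does not halt, then $\psi(L_n)\le-\|L_n\|^2/2$ for all $n\ge-1$;
\item if it halts, then $\psi(L_n)\ge\|L_n\|^2/2$ for some $n\ge0$.
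\end{enumerate}
\end{proposition}

\subsection{Moves as renormalizations}
Fix such a tuple and a round of $M$ moves, and let $N\ge5m+4$. Repeat the round periodically and number the moves $r=0,1,\dots$. We define intervals $I_l^k=[a_l^k,b_l^k)$, for $l=1,\dots,m$ and \emph{levels} $k\ge0$, by the digits of their endpoints. These digits are
\[(5l-3,\ 5l-1),\]
with two exceptions at each odd level. If $k=2r+1$ and move $r$ is $(i,j)$, then
\[I_j^k\text{ has digits }(5j-3,\ 5j+1),\qquad I_i^k\text{ has digits }(5j-1,\ 5j-1).\]
At even levels the intervals are nonempty, disjoint and ordered by $l$. It follows that at an odd level $\emptyset\ne I_i^k\subset I_j^k$, and there are no other overlaps. All endpoints exceed $2\alpha$. Put
\[\mathbf A_k(x)=\prod_{l:\ x\in I_l^k}A_l,\]
ordered by increasing $l$, where $(A_1,\dots,A_m)$ is the tuple after $\lfloor k/2\rfloor$ moves.

\begin{proposition}\label{prop:moves}
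$\Ren\mathbf A_k=\mathbf A_{k+1}$ for all $k\ge0$.
\end{proposition}
\begin{proof}
We count the visits of $\alpha x,\alpha(x+1),\dots$ by Lemma \ref{lem:ren}(ii). If $k$ is even, the intervals are visited in the order of their indices, and $I_l^k$ is visited $2+1_{I_l^{k+1}}(x)$ times. The claim follows from $A_l^2=1$.

Let $k$ be odd, with move $(i,j)$. For $l\ne i$, the number of visits to $I_l^k$ is odd iff $x\in I_l^{k+1}$. The interval $I_i^k$ is visited once if $x\in I_i^{k+1}$, and not at all otherwise. The intervals of level $k+1$ are disjoint, so the claim follows for $x\notin I_i^{k+1}$.

If $x\in I_i^{k+1}$, only the four visits to $I_j^k$ matter. The visit to $I_i^k$ is the third of them if $j<i$, and the second if $i<j$. The product is accordingly
\[A_jA_j(A_jA_i)A_j\qquad\text{or}\qquad A_j(A_iA_j)A_jA_j.\]
Both equal $A_jA_iA_j$.
\end{proof}

To read off $L_n$ we add a \emph{marker} $(\xi_k)$. Its digit is $4$ if $2M$ divides $k$, and $1$ otherwise. Write $\mathbf A=\mathbf A_0$ and $\xi=\xi_0$. Let $\mathcal B$ consist of $\xi$, $1-\alpha$ and the endpoints of the $I_l^0$. These points are distinct: only $\xi$ and $b_1^0$ share their first digit, and $\xi_1<2\alpha<b_1^1$.

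For $0<x<1$, let $s(x)$ be the least $t\ge0$ such that $T^t((\alpha^2x,x])$ meets $\mathcal B$. It is finite because the orbits of $T$ are dense. For $t\le s(x)$, the map $T^t$ is a translation on $[\alpha^2x,x]$ and $\mathbf A^{(t)}$ is constant there. Call $x$ \emph{marked} if $\xi$ is the only point of $\mathcal B$ met at time $s(x)$.

\begin{proposition}\label{prop:read}
\begin{enumerate}[(i)]
\item If $x$ is marked, then $\mathbf A^{(s(x))}(x)=L_n$ for some $n\ge-1$.
\item For each $n\ge0$ there is an interval of positive length whose points $x$ are marked and satisfy $\mathbf A^{(s(x))}(x)=L_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $t_k$ be the times of Lemma \ref{lem:ren}(iii) for the marker. Put $y_k=\alpha^k\xi_k$ and $\Lambda_t=\mathbf A^{(t)}(T^{-t}\xi)$. Let $\mu$ be the marker's digit at level $k$. At the visit $T^{-t}\xi=\alpha^{k+1}(\xi_{k+1}+l)$, Lemma \ref{lem:ren}(i) and Proposition \ref{prop:moves} give
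\[\Lambda_t=\Big(\prod_{l\le l'<\mu}\mathbf A_k(\alpha(\xi_{k+1}+l'))\Big)\Lambda_{t_k}.\]
If $\mu=1$, the product is trivial. If $k=2Mn$, then $\xi_{k+1}<2\alpha<a_1^{k+1}$. By Lemma \ref{lem:ren}(ii), the factor with $l'=3$ is then $A_1^{[n]}$ and the others are trivial. Hence $\Lambda_{t_k}=L_n$ for $2Mn<k\le2M(n+1)$. Furthermore, $\Lambda_t$ is one of the $L_n$ at every visit to $[0,\alpha^k)$ with $t_k\le t\le t_{k+1}$.

(i) For marked $x$, the time $s=s(x)$ is the least $t$ with $T^{-t}\xi\in(\alpha^2x,x]$, and $\mathbf A^{(s)}(x)=\Lambda_s$. Let $k$ be minimal with $y_k\le x$. If $k=0$, then $s=0$ because $\xi>\alpha^2x$. Otherwise $x<y_{k-1}<\alpha^{k-1}$, so $\alpha^2x<\alpha^{k+1}<y_k\le x$. Thus $s$ is the time of a visit to $[0,\alpha^{k-1})$ with $t_{k-1}\le s\le t_k$. In both cases $\Lambda_s$ is one of the $L_n$.

(ii) Let $k=2Mn+1$ and $x=\alpha^kx'$ with $\xi_k\le x'<2\alpha$. Then $y_k\in(\alpha^2x,x]$, so $s(x)\le t_k$. By its definition, $t_k$ is less than the return time of $y_k$ to $[0,\alpha^k)$. By Lemma \ref{lem:ren}(i), this return time is common to all points of $[0,x]$. So if $y\in(\alpha^2x,x]$ and $T^{s(x)}y=a_0\in\mathcal B$, then $y$ is the first point of the backward orbit of $a_0$ in $[0,\alpha^k)$. Lemma \ref{lem:ren}(iii) gives $y=\alpha^ka_k$, so that $a_k<2\alpha$. Only the marker has this property. Hence $x$ is marked, $s(x)=t_k$, and the product is $L_n$.
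\end{proof}

\subsection{Comparing two scales}
A value function is a discounted sum along paths, so the early part of a path dominates it. We cancel this part by subtracting the same sum at a smaller scale.

Let $\beta(y)$ be the number of points of $\mathcal B\setminus\{\xi\}$ in $[0,y]$, and put
\[\Psi(L,y)=\psi(L)1_{\{y\ge\xi\}}-3\|L\|^2\beta(y),\qquad H(x)=\sum_{t\ge0}\theta^t\,\Psi(\mathbf A^{(t)}(x),T^tx).\]

\begin{lemma}\label{lem:scales}
For all $\theta>0$ below a computable bound, the following holds. If the machine does not halt, then $H(x)\le H(\alpha^2x)$ for all $x\in[0,1)$. If it halts, then $H(x)>H(\alpha^2x)$ on an interval of positive length.
\end{lemma}
\begin{proof}
We have $|\psi(L)|\le2\|L\|^2$ and $|\Psi(L,y)|\le C\|L\|^2$ with $C=2+3|\mathcal B|$. Let $K=\max_x\|\mathbf A(x)\|^2$ and require $2C\sum_{l\ge1}(\theta K)^l\le1/4$.

Let $x>0$, $s=s(x)$ and $L=\mathbf A^{(s)}(x)$. In $H(x)-H(\alpha^2x)$ the terms with $t<s$ cancel. The terms with $t>s$ sum to at most $\theta^s\|L\|^2/4$ in absolute value. The term $t=s$ equals $\theta^s\psi(L)$ if $x$ is marked. Otherwise it is at most $\theta^s(2-3)\|L\|^2$. Now apply Propositions \ref{prop:inv} and \ref{prop:read}.
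\end{proof}

\begin{thm}\label{thm:target}
Let $g=1+1_{[0,1)}$ and $\rho=3/4$. From a two-counter machine one can compute an exact step law, a finite union $C$ of intervals with endpoints in $\F$, and an interval $J$ of positive length with rational endpoints and $J\cap C=\emptyset$, such that:
\begin{enumerate}[(i)]
\item if the machine does not halt, then $S^*=\R\setminus C$, and so $J\subseteq S^*$;
\item if it halts, then $J\cap S^*=\emptyset$.
\end{enumerate}
Consequently no algorithm decides, given an exact step law, whether a given rational point lies in $S^*$. Nor does any algorithm decide whether the exit time from a given finite union of intervals is optimal.
\end{thm}
\begin{proof}
There is a step function $\Delta$ with values in the integer diagonal matrices such that $\Psi(L,y)=\operatorname{tr}(L\Delta(y)L^\top)$. So $H=\operatorname{tr}\Sigma$, where
\[\Sigma(x)=\sum_{t\ge0}\theta^t\mathbf A^{(t)}(x)\Delta(T^tx)\mathbf A^{(t)}(x)^\top\]
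is bounded and satisfies
\begin{equation}\label{eq:Sigma}
\Sigma(x)=\Delta(x)+\theta\,\mathbf A(x)\Sigma(Tx)\mathbf A(x)^\top.
\end{equation}
The set $\mathcal B$ cuts $[0,1)$ into half-open pieces on which $\mathbf A$, $\Delta$ and $Tx-x$ are constant. Choose a rational $\zeta>0$ such that the entries of $\zeta\Delta$ are at most $1/2$ in absolute value. We build a network of the form \eqref{eq:net1}.
\begin{itemize}
\item For each piece, matrix entry and sign there is a linear node, which carries that entry of $\pm\zeta\Sigma(x)$ on the piece. Its constant and its edges are read off from \eqref{eq:Sigma}.
\item There is a second copy of these nodes, with all intervals and shifts multiplied by $\alpha^2$. It carries $\pm\zeta\Sigma(x/\alpha^2)$ on $[0,\alpha^2)$.
\item A rectifying test node has the interval $[0,\alpha^2)$. It has edges of weight $\theta$ and shift $0$ to the diagonal entries, with sign $+$ in the second copy and sign $-$ in the first.
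\item A rectifying collecting node has the interval $[0,1)$. It has edges of weight $\theta$ to the test node with shift $0$, and to itself with shifts $\alpha$ and $\alpha-1$.
\end{itemize}
All weights are integer multiples of $\theta$, and nothing else in the network depends on $\theta$. So we can compute a rational $\theta$ for which both Lemma \ref{lem:scales} and Proposition \ref{prop:real1} apply. By uniqueness of the bounded solution, the last two nodes carry
\[w_{\rm test}(x)=\theta\zeta\,\big(H(x/\alpha^2)-H(x)\big)^+,\qquad w_{\rm coll}(x)=\sum_{t\ge0}\theta^{t+1}w_{\rm test}(T^tx)\]
on their respective intervals.

If the machine does not halt, both vanish identically. If it halts, $w_{\rm test}$ is positive on an interval of positive length. Every forward orbit of $T$ meets this interval, so $w_{\rm coll}>0$ on all of $[0,1)$. In Proposition \ref{prop:real1}, let $C$ be the union of the images of the linear nodes and $J$ the image of the collecting node.
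\end{proof}

\begin{remark}
The endpoints of the target play no role. Let $\Gamma$ be the group generated by $1$ and the steps. From a point outside $\Gamma$ the walk never visits $0$ or $1$, and one can compute a rational point of $J\setminus\Gamma$. So membership in $S^*$ is undecidable for the targets $[0,1]$ and $(0,1)$ as well.
\end{remark}

\begin{remark}
Irrational steps are needed in Theorem \ref{thm:target}. If the target cannot be reached from $y$ in fewer than five steps, then continuing yields at most $\rho+\rho^5<1$. So $V=g$ outside a known bounded interval. If all steps lie in $q^{-1}\Z$ for an integer $q$, then $V$ is constant on each interval $[k/q,(k+1)/q)$. Finding the least excessive majorant of $g$ is then a finite linear program with rational data.
\end{remark}

\begin{remark}\label{rem:ties}
In Theorem \ref{thm:target}, backward induction over $n$ steps approximates $V$ to within $2\rho^n$. A strict preference for stopping or for continuing can therefore be confirmed in finite time. What cannot be confirmed is exact indifference, which is what holds on $J$ in case (i). Our results exclude determining $S^*$ and verifying a proposed rule. They do not exclude algorithms for nearly optimal rules. Nor do we claim that one cannot compute some optimal rule which is allowed to continue at points of indifference.
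\end{remark}

\section{Connection to other approaches}\label{sec:other}
The method of \cite{CI} first establishes the shape of $S^*$ and then computes its boundary. Theorem \ref{thm:increasing} shows that a structural hypothesis such as log-concavity cannot be replaced by monotonicity together with closeness to $y^+$. Theorem \ref{thm:target} shows that no verification theorem for rules with several thresholds can have hypotheses that are necessary, sufficient and decidable. It remains open whether one-sidedness itself is decidable, and what happens for steps with a density. That value functions in discrete time can be irregular on a dense set was observed by \cite{CF}.

Earlier undecidability results for related models use several dimensions. \cite{Gamarnik} treats the stability of constrained random walks in an orthant, and \cite{Cairns} treats sandpiles on $\Z^3$. \cite{PB} encode linear recurrences in the values of Markov decision processes with one counter, and deduce hardness relative to the Positivity problem. Our linear nodes follow the same idea. We know of no earlier undecidability result for stopping a random walk on the line.

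Two ideas in the Appendix are due to others. \cite{Moos} proves that positivity is undecidable for orbits of polynomial maps, by letting the logarithms of the coordinates run a counter machine in max-plus arithmetic. Lemma \ref{lem:poly} is a variant of this result for invertible maps, with the same idea of proof. The use of commutators of $3\times3$ matrices to evaluate polynomials goes back to \cite{BC}. The new ingredients are the realization of networks in Section \ref{sec:network}, the simulation of moves by one rotation in Proposition \ref{prop:moves}, and the comparison of two scales in Lemma \ref{lem:scales}.

\section{Some remarks on continuous time}\label{sec:cont}
Both theorems carry over to L\'evy processes. Let $(Y_t)$ be a compound Poisson process with rate $\lambda$ and jump law $P$. Let $q\ge0$ be the discount rate and $\rho=\lambda/(\lambda+q)$. For the discrete-time value function $V$ of either theorem,
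\[\lambda(PV-V)-qV=(\lambda+q)(\rho PV-V)\le0,\]
with equality off $S^*$. So $e^{-qt}V(Y_t)$ is a dominated supermartingale with limit $0$, and a martingale up to the first entrance into $S^*$. The continuous-time problem therefore has the same value function and the same stopping set. One takes $q=0$ for Theorem \ref{thm:increasing}, and $\lambda=3$, $q=1$ for Theorem \ref{thm:target}.

\appendix
\section{Appendix}
\subsection{Counter machines and polynomial recursions}
A two-counter machine has finitely many states $q$ and counters $n_1,n_2\in\N_0$. Its next state and its increments $d_i(q,\omega)\in\{-1,0,1\}$ depend only on $q$ and $\omega=(\min\{n_1,1\},\min\{n_2,1\})$. An empty counter is never decreased. The machine halts if it reaches a designated absorbing state $q_H$.

A \emph{shear} of $\Z^r$ adds to one coordinate twice a nonconstant monomial in the other coordinates.

\begin{lemma}\label{lem:poly}
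From the machine one can compute a composition $\Phi$ of shears and two integer starting points with the following properties. The first coordinates $z_n',z_n''$ of the two $\Phi$-orbits satisfy
\[z_0'=z_0''=0,\qquad z_{n+1}'\ge2z_n',\qquad z_{n+1}''\ge2z_n''.\]
If the machine does not halt, then $2z_n'\le z_n''$ for all $n$. If it halts, then $z_n'\ge10z_n''\ge10$ for some $n$.
\end{lemma}
\begin{proof}
Consider vectors $y$ whose coordinates are a scale $s$, a number $y_q$ for each state, counters $c_1,c_2$ and an output $o$. Put
\[\chi(a)=\min\{s,\max\{0,3a-s\}\},\qquad e_{q,\omega}=\min\{\chi(y_q),\chi_1,\chi_2\},\]
where $\chi_i=\chi(c_i)$ if $\omega_i=1$ and $\chi_i=s-\chi(c_i)$ if $\omega_i=0$. Define a map $\mathcal G$ by
\[s\mapsto2s,\quad y_{q'}\mapsto2\sum_{(q,\omega)\text{ leads to }q'}e_{q,\omega},\quad c_i\mapsto2c_i+2\sum_{q,\omega}d_i(q,\omega)e_{q,\omega},\quad o\mapsto4\chi(y_{q_H})-2s.\]
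Say that $y$ represents $(q,n_1,n_2)$ with error $\varepsilon$ if $s>0$, $|y_{q'}/s-1_{\{q'=q\}}|\le\varepsilon$ for all $q'$, and $|c_i/s-n_i|\le\varepsilon$ for $i=1,2$. If $\varepsilon\le1/3$, then $e_{q,\omega}=s$ for the current pair $(q,\omega)$, and $e_{q,\omega}=0$ for all other pairs. So $\mathcal G(y)$ represents the next configuration with error $\varepsilon$. Its output is $2s$ if $q=q_H$ and $-2s$ otherwise.

Number the coordinates $1,\dots,h$ and substitute $y_i=\ell_i-\ell_0$. Differences of maxima of finitely many integer linear forms are closed under sums, differences, maxima and minima. Hence we can compute maxima $f_0,\dots,f_h$ of such forms in $\ell=(\ell_0,\dots,\ell_h)$ with $\mathcal G_i(y)=f_i(\ell)-f_0(\ell)$. By adding one linear form to all $f_i$, we make all their coefficients at least $1$. Let $F_i(x_0,\dots,x_h)$ be the sum of the monomials whose exponent vectors are the forms in $f_i$. Define
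\[x^{k+1}=x^{k-1}+2F(x^k),\qquad x^{-1}=0,\]
where $x^0$ has positive integer entries. Then $x_i^{k+1}\ge2x_i^k$ and $x_i^{k-1}\le F_i(x^k)$. With $\ell^k=\log_2x^k$, it follows that $0\le\ell_i^{k+1}-f_i(\ell^k)\le C$ for a computable integer $C\ge1$ independent of $x^0$. So the vectors with entries $y_i^k=\ell_i^k-\ell_0^k$ satisfy
\[\|y^{k+1}-\mathcal G(y^k)\|_\infty\le C.\]

Let $x^0$ equal $2^{13C}$ in the coordinates of the scale and of the initial state, and $1$ elsewhere. Then $y^0$ represents the initial configuration with error $0$, and the scales satisfy $s_k\ge12C\,2^k$. After $k+1$ steps the counters are at most $k+1$. As long as the error is at most $1/3$, passing from $y^k$ to $y^{k+1}$ therefore increases it by at most $C(k+3)/s_{k+1}$. Since $\sum_{k\ge0}(k+3)2^{-k-1}=4$, the error never exceeds $1/3$. Looking at the output coordinate, we find $x_o^k\le x_0^k/16$ for all $k\ge1$ if the machine does not halt. If it halts, then $x_o^k\ge16x_0^k$ for all large $k$.

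Let $\Phi$ act on $(z,u_1,u_2,\tilde x,x)$ by the successive substitutions
\[\tilde x\leftarrow\tilde x+2F(x),\qquad x\leftarrow x+2F(\tilde x),\qquad z\leftarrow z+2u_1x_o+2u_2x_0.\]
This is a composition of shears. Start from $z=0$, $\tilde x=0$, $x=x^0$, with $(u_1,u_2)=(1,0)$ or $(0,1)$. Then
\[z_n'=2\sum_{l=1}^nx_o^{2l},\qquad z_n''=2\sum_{l=1}^nx_0^{2l}.\]
In both sums each term is at least four times the preceding one. This gives the doubling and $z_n''\le\frac83x_0^{2n}$. The remaining claims follow from the bounds on $x_o^k/x_0^k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inv}}
Let $E_{kl}(a)$ be the $3\times3$ identity matrix with the additional entry $a$ in position $(k,l)$. Put $J_0=\operatorname{diag}(-1,1,1)$ and $R(a)=E_{12}(a)J_0$. Then
\begin{gather*}
R(a)^2=1,\qquad E_{12}(b)R(a)E_{12}(b)^{-1}=R(a+2b),\\
E_{13}(a)E_{32}(b)E_{13}(a)^{-1}E_{32}(b)^{-1}=E_{12}(ab).
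\end{gather*}
Encode $(z_1,\dots,z_r)\in\Z^r$ by the tuple consisting of $R(z_1),\dots,R(z_r)$, $J_0$ and the three transposition matrices. We have $E_{12}(z_j)=R(z_j)J_0$, and conjugation by permutation matrices moves the additional entry to any off-diagonal position. So for each nonconstant monomial $b$ not involving $z_i$, the matrix $E_{12}(b)$ is a fixed word in the entries of the tuple other than $R(z_i)$. Conjugating the $i$th entry by the letters of this word, from right to left, performs the corresponding shear. Thus $\Phi$ from Lemma \ref{lem:poly} is performed by a round that does not depend on the starting point.

Take the entrywise direct sum of the tuples for the two starting points. Then $A_1^{[n]}=R(z_n')\oplus R(z_n'')$, and
\[L_n'=E_{12}(s_n')J_0^{n+1},\qquad s_n'=z_n'-s_{n-1}',\quad s'_{-1}=0.\]
By induction $z_n'/2\le s_n'\le z_n'$ for $n\geq 0$, and $\|L_n'\|^2=3+(s_n')^2$. The same holds for $L_n''$.

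If the machine does not halt, then $0\leq s_n'\le s_n''$ for all $n$. So $\|L_n'\|\le\|L_n''\|$, which is (i). If it halts, then for some $n$
\[\|L_n'\|^2\ge3+25(z_n'')^2\ge5\big(3+(z_n'')^2\big)\ge5\|L_n''\|^2,\]
which is (ii).\qed

\end{document}
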